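\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\dist}{\mathcal{D}'}
\newcommand{\mlap}{\widetilde{\Delta}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of Gibson's global model\\ for scattering in layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibson showed that the impulse responses of all $n$-layered media are pushforwards of one distribution. This distribution is the unique solution to a linear system of PDEs with smooth coefficients, and its amplitudes are products of scattering polynomials. We give an elementary proof, based on the observation that the scattering polynomials are the Taylor coefficients of the powers of a single M\"obius transformation. This fact follows from the binomial theorem, and it yields the product formula, its normalization and the differential equations together. Uniqueness needs only that a harmonic function on the disk is determined by its boundary values. Earlier proofs rest on an enumeration of scattering sequences and on the spectrum of the hybrid laplacian. We use neither, and we recover the spectrum afterwards in a few lines.
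\end{abstract}

\tableofcontents

\section{Introduction}

An impulse sent into a stack of homogeneous layers returns as an infinite train of echoes. For imaging one wants the amplitude of each echo as an explicit function of the reflection coefficients. Gibson \cite{Gi:global} proved that these amplitudes, taken together, form the unique solution to a smooth linear boundary value problem, and that each of them factors into polynomials attached to the individual interfaces. This is the main theorem of \cite{Gi:global}, stated there as Theorems~3.2 and~3.3 and, in Fourier dual form, as Theorems~$3.2'$ and~$3.3'$.

Our aim is to prove the theorem by a calculation at one interface. The argument has three steps.
\begin{enumerate}
\item[I.] The coefficient of $v^q$ in $\bigl((v+\bar\zeta)/(1+\zeta v)\bigr)^p$ is the scattering polynomial $\varphi^{(p,q)}(\zeta)$. Since $\bar\zeta$ occurs only in the numerator and $\zeta$ only in the denominator, the differential equation for $\varphi^{(p,q)}$ takes one line.
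\item[II.] Applying this expansion once per layer gives the product formula, and hence a solution to the boundary value problem.
\item[III.] The amplitudes of any solution have distinct angular frequencies and are harmonic in the last reflection coefficient. This forces uniqueness.
\end{enumerate}
These steps occupy \S\S\ref{sec-single}--\ref{sec-unique}. The sections before them fix notation and state the results.

\subsection{Related literature}

The theorems proved here are Gibson's. For real reflection coefficients he found the amplitudes in \cite{Gi:comb}, by encoding scattering sequences as trees and counting the trees; the factored form is derived from that count in \cite{Gi:Hardy}. The proof in \cite{Gi:global} first computes the spectrum of the hybrid laplacian and separates variables, which determines each amplitude up to a scalar. One induction finds the amplitudes that can be nonzero. Three more, one of them for an auxiliary nonlinear operator, show that the backward recurrence satisfies the system. The scalars are then taken from \cite{Gi:comb}. The later proof in \cite{Gi:JFAA} has the same plan and the same reliance on \cite{Gi:comb}. These two are the proofs of the full theorem known to us. The subject is pursued further in \cite{Gi:line} and in \cite{Gi:JAT}; we have not seen the text of the latter.

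The tools below have their own history. That Taylor coefficients of powers of a M\"obius transformation are expressible by Jacobi polynomials is classical in the representation theory of $SU(1,1)$ \cite{Ba}; see also \cite{SzZa}. Generating functions for disk polynomials, of which scattering polynomials are a limiting case, are studied in \cite{AEEG}. Step~II is an instance of the principle that composing power series multiplies the coefficient matrices of their powers \cite{Ja}, and it parallels the level-by-level expansion of continued fractions in \cite{Fl}. The two observations in step~III both occur in \cite[\S\S4.2--4.3]{Gi:global}. Our contribution is to see that step~I makes the rest of the earlier argument unnecessary.

\section{Layered media and the backward recurrence}

Write $\D$ for the open unit disk and $\T$ for the unit circle, and fix $n\geq2$. An $n$-layered medium is a step function $\eta$ on $\R$, the impedance, with break points $0<X_1<\dots<X_n$ and successive values $\eta_1,\dots,\eta_n,\eta_{n+1}=1$ in the open right half plane. With $X_0=0$, its travel times and reflection coefficients are
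\begin{equation}\label{parameters}
\tau_j=X_j-X_{j-1}>0,\qquad
w_j=\frac{\eta_j-\eta_{j+1}}{\eta_j+\overline{\eta_{j+1}}}\in\D\qquad(1\leq j\leq n).
\end{equation}
For $\zeta\in\cD$ put
\[
M_\zeta(v)=\frac{v+\bar\zeta}{1+\zeta v},
\]
which is the constant $\bar\zeta$ when $|\zeta|=1$. In every case $M_\zeta$ is holomorphic near $\cD$ and maps $\cD$ into itself. For $(w,z)\in\cD^n\times\T^n$ define
\begin{equation}\label{K}
\KK(w,z)=z_1M_{w_1}\Bigl(z_2M_{w_2}\bigl(\cdots z_nM_{w_n}(0)\cdots\bigr)\Bigr).
\end{equation}
This is smooth in $z$ for each fixed $w$. It is jointly smooth on $\Omega\times\T^n$, where
\[
\Omega=\D^{n-1}\times\cD,
\]
because no denominator vanishes there.

With the convention $\hat f(\sigma)=\int f(t)e^{i\sigma t}\,dt$, the impulse response $G_\eta$ is given by the \emph{backward recurrence}
\begin{equation}\label{backward}
\widehat G_\eta(\sigma)=\KK\bigl(w,\ell_\tau(\sigma)\bigr),\qquad
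\ell_\tau(\sigma)=(e^{i\sigma\tau_1},\dots,e^{i\sigma\tau_n}).
\end{equation}
For real $\eta$ this is classical \cite[\S3.5]{FGPS}, and we recall the reason. When depth $x$ is measured in two-way travel time, velocity $u$ and pressure $P$ satisfy $\eta u_t+2P_x=0=P_t+2\eta u_x$, and $G_\eta$ is the upgoing velocity at $x=0$ caused by a unit downgoing impulse there. Let $v$ be the ratio of the upgoing to the downgoing part of $\hat u$. Below $X_n$ we have $v=0$. Continuity of $\hat P/\hat u=\eta(1-v)/(1+v)$ changes $v$ into $M_{w_j}(v)$ as one moves up across $X_j$, and moving up through the $j$th layer multiplies $v$ by $e^{i\sigma\tau_j}$.

For non-real $\eta$, formula (\ref{backward}) serves to define the complexified response of \cite[\S2.2]{Gi:global}. Here, as in \cite{Gi:global}, it is the only property of $G_\eta$ that enters the proof.

\section{Statement of the main results}

\subsection{Key ingredients: the hybrid laplacian and its eigenfunctions}

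The \emph{hybrid laplacian} on the disk is
\[
\mlap=(1-\zeta\bar\zeta)\frac{\partial^2}{\partial\zeta\,\partial\bar\zeta}=\frac{1-|\zeta|^2}{4}\,\Delta .
\]

\begin{defn}[scattering polynomials \cite{Gi:global}]
For integers $p,q\geq1$ let
\begin{equation}\label{rodrigues}
\varphi^{(p,q)}(\zeta)=\frac{(-1)^p}{q\,(p+q-1)!}\,(1-\zeta\bar\zeta)\,
\frac{\partial^{p+q}}{\partial\zeta^p\,\partial\bar\zeta^q}(1-\zeta\bar\zeta)^{p+q-1}.
\end{equation}
Let $\varphi^{(p,0)}(\zeta)=\bar\zeta^p$ for $p\geq0$, and let $\varphi^{(p,q)}=0$ for all remaining $(p,q)\in\Z^2$.
\end{defn}

\begin{thm}\label{thm-spectrum}
Let $\lambda\in\C$. The space of functions $f\in C(\cD)$ that vanish on $\T$ and satisfy $-\mlap f=\lambda f$ in $\dist(\D)$ has the basis
\[
\{\varphi^{(p,q)}:\ p,q\geq1,\ pq=\lambda\}.
\]
Thus the Dirichlet eigenvalues of $-\mlap$ are the positive integers, and the multiplicity of each is its number of divisors.
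\end{thm}

We include this theorem for completeness. It is not used in proving the next two.

\subsection{The global model}\label{sec-model}

Write $w_j=r_je^{i\theta_j}$ and $z_j=e^{i\xi_j}$, and let $\mlap_j$ be the hybrid laplacian in $w_j$. The symbols $x_{n+1}$, $k_{n+1}$ and $\partial/\partial\xi_{n+1}$ all stand for $0$. The \emph{layer collapse function} is $\EE(w)=\KK(w,\one)$, where $\one=(1,\dots,1)$.

Gibson's model asks for a distribution $U(w,x)=\sum_{k\in\Z^n}c_k(w)\delta(x-k)$ such that, for $1\leq j\leq n$,
\begin{equation}\label{U-system}
\begin{gathered}
\mlap_jU+x_jx_{j+1}U=0,\qquad
\frac{\partial U}{\partial\theta_j}+i(x_j-x_{j+1})U=0,\\
\int_{\R^n}U(w,x)\,dx=\EE(w)\quad(w\in\partial\cD^n).
\end{gathered}
\end{equation}
Its Fourier dual asks for a distribution $V(w,z)$, with $z\in\T^n$, such that
\begin{equation}\label{V-system}
\begin{gathered}
-\mlap_jV+\frac{\partial^2V}{\partial\xi_j\partial\xi_{j+1}}=0,\qquad
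\frac{\partial V}{\partial\theta_j}+\frac{\partial V}{\partial\xi_j}-\frac{\partial V}{\partial\xi_{j+1}}=0,\\
V(w,\one)=\EE(w)\quad(w\in\partial\cD^n).
\end{gathered}
\end{equation}
Expand $V$ in its Fourier series $\sum_kc_k(w)z^k$. The two systems then impose the same conditions on the coefficients:
\begin{align}
-\mlap_jc_k&=k_jk_{j+1}\,c_k,\label{second}\\
\partial c_k/\partial\theta_j&=i(k_{j+1}-k_j)\,c_k,\label{first}\\
\textstyle\sum_kc_k&=\EE\quad\text{on }\partial\cD^n.\label{trace}
\end{align}

We allow the $c_k$ to be arbitrary distributions on the open polydisk, where (\ref{second}) and (\ref{first}) are imposed, so we must say what (\ref{trace}) means. The solution we construct satisfies it in the classical sense, at every point of the topological boundary. Of a competing solution we require it only weakly, and only on the face
\[
\Gamma=\D^{n-1}\times\T.
\]
By (\ref{second}) with $j=n$, each $c_k$ is harmonic in $w_n$. Let $F\in\dist(\D^n)$ be any distribution with this property. Pairing $F$ with a test function $\chi(w_1,\dots,w_{n-1})$ leaves a distribution $F_\chi$ on $\D$, which by Weyl's lemma is a harmonic function. We say that $F$ has \emph{boundary value} $b\in\dist(\Gamma)$ if, for every $\chi$, $F_\chi(r\,\cdot)\to b_\chi$ in $\dist(\T)$ as $r\uparrow1$. If $F$ is continuous on $\Omega$, then $b=F|_\Gamma$. In (\ref{trace}) one may sum first or pass to the boundary first, and we accept either reading:
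\begin{enumerate}
\item[(a)] $\sum_kc_k$ converges in $\dist(\D^n)$, and the sum has boundary value $\EE|_\Gamma$;
\item[(b)] each $c_k$ has a boundary value $b_k$, and $\sum_kb_k=\EE|_\Gamma$, either in $\dist(\Gamma)$ or as a pointwise absolutely convergent series of continuous functions.
\end{enumerate}
Sums of distributions may be taken in any fixed order or by Fej\'er means. In particular, (a) covers any $V$ that is continuous on $\Omega\times\T^n$ and meets the boundary condition pointwise.

For $k\in\Z^n$ define the polynomial
\begin{equation}\label{a}
a_k(w)=\prod_{j=1}^n\varphi^{(k_j,k_{j+1})}(w_j)\quad\text{if }k_1=1,
\qquad a_k(w)=0\quad\text{if }k_1\neq1.
\end{equation}

\begin{thm}\label{thm-unique}
Each of the systems (\ref{U-system}) and (\ref{V-system}) has exactly one distributional solution. The solutions are, respectively,
\[
\GG(w,x)=\sum_{k\in\Z^n}a_k(w)\,\delta(x-k)
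\qquad\text{and}\qquad
\HH(w,z)=\sum_{k\in\Z^n}a_k(w)\,z^k .
\]
\end{thm}

\begin{thm}\label{thm-capture}
Let $\eta$ be any $n$-layered medium, with parameters $(\tau,w)$ given by (\ref{parameters}). Then $\widehat G_\eta(\sigma)=\HH(w,\ell_\tau(\sigma))$, and $G_\eta$ is the pushforward of $\GG(w,\cdot)$ by $x\mapsto\langle x,\tau\rangle$:
\begin{equation}\label{green}
G_\eta(t)=\sum_{k\in\Z^n}a_k(w)\,\delta\bigl(t-\langle k,\tau\rangle\bigr).
\end{equation}
\end{thm}

\subsection{The data in terms of the parameters}

Since $a_k=0$ whenever $k$ has a negative entry, only finitely many terms of (\ref{green}) contribute to a recording on $[0,T]$. The wavefield description \cite[Thm.~3.4]{Gi:global} is (\ref{green}) in other notation. Each point of $\C^n$ is uniquely $k+r+i\theta$ with $k\in\Z^n$, $r\in(0,1]^n$ and $\theta\in\R^n$, and the wavefield is defined by
\[
\psi(k+r+i\theta)=a_k(r_1e^{i\theta_1},\dots,r_ne^{i\theta_n}).
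\]
If no $w_j$ vanishes, as is assumed there, the amplitudes in (\ref{green}) are therefore the values on $\Z^n$ of the translate $\psi(\,\cdot+r+i\theta)$.

\section{Proof of the main results}

\subsection{A single interface}\label{sec-single}

\begin{lem}\label{lem-generating}
For every integer $p\geq0$ and every $\zeta\in\cD$,
\begin{equation}\label{generating}
M_\zeta(v)^p=\sum_{q\geq0}\varphi^{(p,q)}(\zeta)\,v^q,
\end{equation}
uniformly for $|v|\leq1$. Moreover, for all $(p,q)\in\Z^2$,
\begin{equation}\label{eigen}
-\mlap\varphi^{(p,q)}=pq\,\varphi^{(p,q)},\qquad
\varphi^{(p,q)}(e^{i\theta}\zeta)=e^{i(q-p)\theta}\varphi^{(p,q)}(\zeta).
\end{equation}
\end{lem}

\begin{proof}
The Taylor series of $M_\zeta^p$ converges uniformly on $\cD$, so for (\ref{generating}) we need only identify its coefficients. All the assertions are immediate when $\min\{p,q\}\leq0$, so let $p,q\geq1$. We have
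\begin{equation}\label{derivative}
\frac{\partial}{\partial v}M_\zeta(v)^p=p\,(1-\zeta\bar\zeta)\,(v+\bar\zeta)^{p-1}(1+\zeta v)^{-p-1}.
\end{equation}
Pair the term $\binom{p+b}{b}(-\zeta v)^b$ of the last factor with the term $\binom{p-1}{q-1-b}v^{q-1-b}\bar\zeta^{\,p-q+b}$ of the factor before it. The coefficient of $v^{q-1}$ in (\ref{derivative}) is then seen to be
\begin{equation}\label{explicit}
(1-\zeta\bar\zeta)\sum_{b=\max\{0,q-p\}}^{q-1}
\frac{(p+b)!}{b!\,(q-1-b)!\,(p-q+b)!}\,(-\zeta)^b\,\bar\zeta^{\,p-q+b}.
\end{equation}
In (\ref{rodrigues}), the term $\binom{p+q-1}{p+b}(-\zeta\bar\zeta)^{p+b}$ of $(1-\zeta\bar\zeta)^{p+q-1}$ survives differentiation for exactly the same values of $b$, and its derivative is $(-1)^p(p+q-1)!$ times the $b$th summand above. Hence (\ref{explicit}) equals $q\,\varphi^{(p,q)}(\zeta)$. This proves (\ref{generating}), and the rotation rule in (\ref{eigen}) can be read off from (\ref{explicit}).

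Finally, $M_\zeta(v)^p=(v+\bar\zeta)^p(1+\zeta v)^{-p}$ is a function of $\bar\zeta$ times a function of $\zeta$, so
\[
-\mlap\,M_\zeta(v)^p
=(1-\zeta\bar\zeta)\cdot p(v+\bar\zeta)^{p-1}\cdot pv(1+\zeta v)^{-p-1}
=p\,v\frac{\partial}{\partial v}M_\zeta(v)^p .
\]
Differentiating $q$ times in $v$ at $v=0$ gives $-\mlap\varphi^{(p,q)}=pq\,\varphi^{(p,q)}$.
\end{proof}

\subsection{The Fourier series of the backward recurrence}\label{sec-series}

\begin{prop}\label{prop-series}
For all $(w,z)\in\cD^n\times\T^n$,
\[
\KK(w,z)=\sum_{k\in\Z^n}a_k(w)z^k.
\]
The series $\sum_k|a_k|$ converges at every point of $\cD^n$, and uniformly on compact subsets of $\Omega$.
\end{prop}

\begin{proof}
Fix $w$. Put $u_n=\overline{w}_n$ and $u_j=M_{w_j}(z_{j+1}u_{j+1})$ for $j<n$. Then $\KK=z_1u_1$, $|u_j|\leq1$, and $u_j$ does not depend on $z_1,\dots,z_j$. By (\ref{generating}), for $p\geq0$ the Fourier series of $u_j^p$ in the variable $z_{j+1}$ is
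\[
u_j^p=\sum_{q\geq0}\varphi^{(p,q)}(w_j)\,u_{j+1}^q\,z_{j+1}^q.
\]
Now average $\KK z^{-k}$ over $z_1,z_2,\dots,z_n$, in that order. The first average leaves $u_1^{k_1}$ if $k_1=1$, and $0$ otherwise. The average over $z_{j+1}$ replaces
\[
u_j^{k_j}\qquad\text{by}\qquad\varphi^{(k_j,k_{j+1})}(w_j)\,u_{j+1}^{k_{j+1}},
\]
or by $0$ if $k_{j+1}<0$, in which case $a_k=0$ too. The factor left at the end is $u_n^{k_n}=\varphi^{(k_n,0)}(w_n)$. So the $k$th Fourier coefficient of $\KK(w,\cdot)$ is $a_k(w)$.

Since $\KK(w,\cdot)$ is smooth, it is the sum of its Fourier series, and integration by parts gives $|a_k(w)|\leq C(1+|k|)^{-n-1}$. By joint smoothness, $C$ can be chosen uniformly on compact subsets of $\Omega$.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{thm-unique}]
The variable $w_j$ enters $a_k$ only through the factor $\varphi^{(k_j,k_{j+1})}(w_j)$. So by (\ref{eigen}) the $a_k$ satisfy (\ref{second}) and (\ref{first}). Setting $z=\one$ in Proposition~\ref{prop-series} gives $\sum_ka_k=\EE$ on all of $\cD^n$. The convergence is locally uniform on $\Omega$, so (a) and (b) both hold as well.
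\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-capture}]
Proposition~\ref{prop-series} says that $\HH=\KK$, so the first assertion is (\ref{backward}). It also says that $\GG(w,\cdot)$ is a finite measure. The pushforward of this measure is the right-hand side of (\ref{green}), whose Fourier transform is $\sum_ka_k(w)e^{i\sigma\langle k,\tau\rangle}=\widehat G_\eta(\sigma)$.
\end{proof}

\subsection{Uniqueness}\label{sec-unique}

The torus $\T^n$ acts on $\D^n$ and on $\Gamma$ by $s\cdot w=(s_1w_1,\dots,s_nw_n)$. Say that a distribution $F$ on either space has \emph{frequency} $l\in\Z^n$ if $F(s\cdot w)=s^lF(w)$ for all $s\in\T^n$. The vector fields $\partial/\partial\theta_j$ generate the action, so (\ref{first}) says that $c_k$ has frequency
\[
l(k)=(k_2-k_1,\ \dots,\ k_n-k_{n-1},\ -k_n).
\]
The map $k\mapsto l(k)$ is injective, since $k_j=-(l_j+\dots+l_n)$. We use two elementary facts.

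\begin{enumerate}
\item[(i)] \emph{If each $d_k$ has frequency $l(k)$ and $\sum_kd_k=0$, in any of the senses of \S\ref{sec-model}, then every $d_k$ is zero.}

Indeed, the average $F\mapsto\int_{\T^n}F(s\cdot w)\,s^{-l(k)}\,ds$, taken with respect to normalized Haar measure, fixes $d_k$ and annihilates every other term. It may be applied term by term to a series of distributions, being the transpose of a continuous operator on test functions. It may also be applied term by term to a pointwise absolutely convergent series, because the modulus of each term is constant on orbits.

\item[(ii)] \emph{If $F\in\dist(\D^n)$ is harmonic in $w_n$ and has boundary value $0$, then $F=0$.}

Indeed, $F_\chi(re^{i\theta})=\sum_m\gamma_mr^{|m|}e^{im\theta}$ for some constants $\gamma_m$. Testing against $e^{-im\theta}$ and letting $r\uparrow1$ gives $\gamma_m=0$. Thus $F_\chi=0$ for every $\chi$, and so $F=0$.
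\end{enumerate}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm-unique}]
Let $c_k$ be the coefficients of a solution, and put $d_k=c_k-a_k$. Each $d_k$ has frequency $l(k)$ and is harmonic in $w_n$.

Under reading (a), the sum $\sum_kd_k$ is harmonic in $w_n$ and has boundary value $0$. It vanishes by (ii), and then each $d_k$ vanishes by (i).

Under reading (b), use the two facts in the opposite order. Passing to the boundary commutes with rotations, so the boundary value of $d_k$ has frequency $l(k)$. These boundary values sum to $0$, so they all vanish by (i), and then each $d_k$ vanishes by (ii).
\end{proof}

Theorems~\ref{thm-unique} and~\ref{thm-capture} are now proved.

\subsection{The Dirichlet spectrum}

\begin{proof}[Proof of Theorem~\ref{thm-spectrum}]
Write $\rho=1-|\zeta|^2$, and let $p,q\geq1$ throughout. By (\ref{explicit}), $\varphi^{(p,q)}/\rho$ is a nonzero multiple of $\zeta^{q-1}\bar\zeta^{\,p-1}$ plus terms of lower degree. These quotients therefore form a basis of $\C[\zeta,\bar\zeta]$. Together with (\ref{eigen}), this shows that the $\varphi^{(p,q)}$ with $pq=\lambda$ are linearly independent solutions to the Dirichlet problem. Call their span $S_\lambda$; it is finite dimensional, and possibly zero.

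Let $f$ be any solution, and for $g\in\rho\,\C[\zeta,\bar\zeta]$ write $[f,g]=\int_\D f\bar g\,\rho^{-1}\,dA$. We claim that
\begin{equation}\label{orthogonal}
(\lambda-pq)\,[f,\varphi^{(p,q)}]=0.
\end{equation}
To see this, take $g=\varphi^{(p,q)}$ and $h_\varepsilon=h(\rho/\varepsilon)$, where $h$ is smooth, $h=0$ on $(-\infty,1]$ and $h=1$ on $[2,\infty)$. Test the equation $\Delta f=-4\lambda f/\rho$ against $h_\varepsilon\bar g$. Because $g=O(\rho)$, the difference $\Delta(h_\varepsilon\bar g)-h_\varepsilon\Delta\bar g$ is $O(1/\varepsilon)$. It is supported in the annulus $\varepsilon\leq\rho\leq2\varepsilon$, which has area $\pi\varepsilon$ and on which $f=o(1)$. Letting $\varepsilon\to0$ gives $\int_\D f\Delta\bar g\,dA=-4\lambda[f,g]$. Since $\Delta\bar g=-4pq\,\bar g/\rho$, this is (\ref{orthogonal}).

As $[\cdot,\cdot]$ is an inner product on $S_\lambda$, there is an $f_0\in S_\lambda$ such that $[f-f_0,\varphi^{(p,q)}]=0$ whenever $pq=\lambda$. The same holds when $pq\neq\lambda$, by (\ref{orthogonal}) applied to the solution $f-f_0$. Hence $f-f_0$ integrates to zero against every polynomial, and $f=f_0$ by the Weierstrass approximation theorem.
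\end{proof}

\section{Conclusions}

Each feature of the global model comes from the expansion (\ref{generating}). The amplitudes factor over consecutive pairs $(k_j,k_{j+1})$ because an interface converts the $k_j$th power of the response above it into powers of the response below it. The constant in (\ref{rodrigues}) is the one that makes $\varphi^{(p,q)}$ a Taylor coefficient, so no scalars are left to be found by counting scattering sequences. The hybrid laplacian appears because $-\mlap$ and $p\,v\,\partial/\partial v$ have the same effect on $M_\zeta(v)^p$.

The proof also shows how much of the system is needed. The first order equations, harmonicity in $w_n$, and the boundary condition on the single face $\Gamma$ already determine the solution. The other $n-1$ second order equations are consequences of these.

\begin{thebibliography}{99}

\bibitem{AEEG}
B.~Aharmim, A.~El Hamyani, F.~El Wassouli, and A.~Ghanmi.
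\newblock Generalized Zernike polynomials: operational formulae and generating functions.
\newblock arXiv:1312.3628, 2013.

\bibitem{Ba}
V.~Bargmann.
\newblock Irreducible unitary representations of the Lorentz group.
\newblock {\em Ann. of Math. (2)}, 48:568--640, 1947.

\bibitem{Fl}
P.~Flajolet.
\newblock Combinatorial aspects of continued fractions.
\newblock {\em Discrete Math.}, 32:125--161, 1980.

\bibitem{FGPS}
J.-P. Fouque, J.~Garnier, G.~Papanicolaou, and K.~S{\o}lna.
\newblock {\em Wave Propagation and Time Reversal in Randomly Layered Media}.
\newblock Springer, New York, 2007.

\bibitem{Gi:Hardy}
P.~C. Gibson.
\newblock Hardy space on the polydisk and scattering in layered media.
\newblock arXiv:1306.2871, 2013.

\bibitem{Gi:comb}
P.~C. Gibson.
\newblock The combinatorics of scattering in layered media.
\newblock {\em SIAM J. Appl. Math.}, 74(4):919--938, 2014.

\bibitem{Gi:global}
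P.~C. Gibson.
\newblock A smooth global model for scattering in layered media.
\newblock arXiv:1412.6138, 2014.

\bibitem{Gi:JFAA}
P.~C. Gibson.
\newblock Fourier expansion of disk automorphisms via scattering in layered media.
\newblock {\em J. Fourier Anal. Appl.}, 23, 2017. arXiv:1603.02304.

\bibitem{Gi:JAT}
P.~C. Gibson.
\newblock Disk polynomials and the one-dimensional wave equation.
\newblock {\em J. Approx. Theory}, 244, 2019.

\bibitem{Gi:line}
P.~C. Gibson.
\newblock Scattering on the line via singular approximation.
\newblock arXiv:2108.09799, 2021.

\bibitem{Ja}
E.~Jabotinsky.
\newblock Representation of functions by matrices. Application to Faber polynomials.
\newblock {\em Proc. Amer. Math. Soc.}, 4:546--553, 1953.

\bibitem{SzZa}
O.~Szehr and R.~Zarouf.
\newblock On the asymptotic behavior of Jacobi polynomials with first varying parameter.
\newblock arXiv:1605.02509, 2016.

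\end{thebibliography}
\end{document}
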